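\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thr]{Claim}

\newcommand{\sH}{\mathscr{H}}
\newcommand{\cc}{\vec{c}}
\let\le\leqslant
\let\ge\geqslant

\title{Seven disjoint list-colorings for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Thomassen's theorem, a planar graph can be colored from any lists of size $5$. How large must the lists be before they can always be partitioned into proper colorings? The best answer so far was $8$. We prove that $7$ suffices, also for correspondence-coloring and for all $K_5$-minor-free graphs. The proof uses no computer. As a corollary, planar graphs are weighted $\epsilon$-flexible with respect to lists of size $7$ for the optimal value $\epsilon=\frac17$. We also give a short construction of a planar graph with correspondence packing number $6$. The optimal bound for that parameter is thus $6$ or $7$, and we do not decide which.
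\end{abstract}

\section{Introduction}\label{sec:intro}

Let $L$ assign a list of $k$ colors to every vertex of a graph $G$. An \emph{$L$-packing} is a collection of $k$ proper $L$-colorings that together use, at every vertex, each color of its list exactly once. The \emph{list packing number} $\chi_\ell^\star(G)$ is the least $k$ for which every such $L$ has a packing. It was introduced by Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK}, together with the \emph{correspondence packing number} $\chi_c^\star(G)$, which satisfies $\chi_\ell^\star(G)\le\chi_c^\star(G)$. Definitions are in Section~\ref{sec:notation}.

For a single coloring of a planar graph, lists of size $5$ are enough~\cite{Thomassen}. For packings, the following was known.

\begin{thr}\label{thm:known}
A planar graph $G$ satisfies
\begin{itemize}\itemsep0em
\item $\chi_c^\star(G)\le 8$ (\cite{CCZ23}, and independently \cite{CSR}),
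\item $\chi_c^\star(G)\le 4$ if $G$ is triangle-free (\cite{CCZ26}).
\end{itemize}
\end{thr}

Cambie, Cames van Batenburg and Zhu~\cite{CCZ23} originally obtained the bounds $8$, $5$ and $4$ for girth at least $3$, $4$ and $5$, as did Cranston and Smith-Roberge~\cite{CSR}. The recent note~\cite{CCZ26} shows that a union of $r$ forests has $\chi_c^\star\le 2^r$. This settles the triangle-free case, since cycles need $4$, and gives a third proof of the bound $8$. What remains open is the case without a girth condition. The bound $7$ was suspected in~\cite{CCZ23}, and its list version is Problem~2.7 in~\cite{Workshop}. We prove it.

\begin{thr}\label{thm:main}
Every planar graph $G$ satisfies
$$\chi_\ell^\star(G)\le\chi_c^\star(G)\le 7.$$
\end{thr}

Our proof allows the packing to be prescribed on a triangle, and so it extends to a larger class.

\begin{thr}\label{thm:minor}
Every $K_5$-minor-free graph $G$ satisfies $\chi_c^\star(G)\le 7$.
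\end{thr}

Here too the previous bound was $8$~\cite{CCZ23}. Cames van Batenburg, Cranston and Kardo\v{s}~\cite{CCK} showed that some $K_5$-minor-free graphs need $6$, and conjectured that $6$ is always enough. A planar graph with $\chi_c^\star=6$ is announced as forthcoming work in~\cite{CCZ26}. For completeness, and without claiming priority, we construct such a graph in Section~\ref{sec:example}. The maximum of $\chi_c^\star$ over planar graphs is therefore $6$ or $7$.

Packings are closely tied to the notion of flexibility of Dvo\v{r}\'ak, Norin and Postle~\cite{DNP}. A graph is \emph{weighted $\epsilon$-flexible} with respect to $L$ if some random $L$-coloring gives each vertex each color of its list with probability at least $\epsilon$. For planar graphs and lists of size $7$, this was proved with $\epsilon=7^{-36}$ in~\cite{DNP}, and later with $\epsilon=2^{-7}$ (see the account in~\cite{CCK}). A uniformly random member of a packing attains the largest possible value.

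\begin{cor}
Every $K_5$-minor-free graph, and in particular every planar graph, is weighted $\frac17$-flexible with respect to every $7$-list-assignment.
\end{cor}

\subsection{Methods and Outline}

As in~\cite{CCDK,CCZ23,CSR}, we extend a partial packing to a vertex by finding a perfect matching in an auxiliary bipartite graph. As in~\cite{CCZ23,CSR}, we repack a neighbor when this fails. With seven colors a vertex with four packed neighbors can already be stuck, and we need two further ingredients.

The first concerns the matchings whose removal destroys all perfect matchings of a $7\times7$ bipartite graph with minimum degree at least $3$. We show that all of them can be met with at most three edges. It follows that two such graphs have disjoint perfect matchings, apart from explicit exceptions.

The second is to identify two neighbors of a deleted vertex. Identification is the classical device behind the five color theorem, and Dvo\v{r}\'ak and Postle~\cite{DP} introduced correspondence-coloring to make it available for lists. We exploit that the two lists can be identified along \emph{any} bijection. A well-chosen bijection helps two deleted vertices at once.

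Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:tech} contains the lemmas on matchings. Theorem~\ref{thm:main} is proved in Section~\ref{sec:planar} and Theorem~\ref{thm:minor} in Section~\ref{sec:minor}. The construction is in Section~\ref{sec:example}, and open problems are in Section~\ref{sec:conc}.

\section{Notation and definitions}\label{sec:notation}

Graphs are finite and simple. A \emph{$k$-fold correspondence-cover} $\sH$ of $G$ consists of a list $L(v)$ of size $k$ for each vertex $v$, and a matching between $L(u)$ and $L(v)$ for each edge $uv$. A coloring chooses one color from each list, with no two chosen colors matched. A \emph{packing} is a partition of all lists into $k$ colorings, and $\chi_c^\star(G)$ is the least $k$ such that every $k$-fold cover has a packing. A list-assignment is the special case in which equal colors are matched. If every $k$-fold cover of $G$ has a packing, then so does every $(k+1)$-fold cover: remove one coloring and pack what is left.

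Enlarging the matchings only makes packing harder, so we take them to be perfect. We write them as bijections $\sigma_{uv}\colon L(u)\to L(v)$, with $\sigma_{vu}=\sigma_{uv}^{-1}$, and compose maps from right to left. A packing then assigns to each vertex $v$ a bijection $\cc(v)\colon[k]\to L(v)$, such that $\sigma_{uv}\cc(u)$ and $\cc(v)$ differ in every position whenever $uv$ is an edge.

Except in Section~\ref{sec:example}, we have $k=7$. A \emph{board} is a complete bipartite graph between seven \emph{rows} and seven \emph{columns}. Its edges are called \emph{cells}. A \emph{$d$-graph} is a set of cells containing at least $d$ cells of every row and of every column, and we view it as a bipartite graph.

The board of a vertex $v$ is $[7]\times L(v)$. Suppose that $v$ is unpacked in some partial packing. Each packed neighbor $u$ \emph{forbids} the perfect matching $\sigma_{uv}\cc(u)$ of this board. We write $A_v$ for the set of cells that are not forbidden. The ways to pack $v$ are exactly the perfect matchings of $A_v$. If $v$ has at most $j$ packed neighbors, then $A_v$ is a $(7-j)$-graph.

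When we compare the boards of adjacent vertices $u$ and $v$, we identify them through $\sigma_{uv}$. Choices for $\cc(u)$ and $\cc(v)$ are then compatible exactly when they are disjoint.

\section{Technical lemmas on perfect matchings}\label{sec:tech}

A \emph{block} is a subboard $I\times C$ with $|I|+|C|=8$. By Hall's theorem, a set of cells $A$ has a perfect matching if and only if it meets every block. A \emph{barrier} of $A$ is an intersection of $A$ with a block that is a matching, possibly empty. Hence, for a matching $M$,
\begin{equation}\label{eq:hall}
A\setminus M\text{ has a perfect matching}\iff M\text{ contains no barrier of }A.
\end{equation}

The first lemma is essentially in~\cite{CSR}.

\begin{lem}\label{lem:four}
A $4$-graph has at most one barrier, and such a barrier has four cells. In particular, every $4$-graph has a perfect matching.
\end{lem}
\begin{proof}
In a block with at most three rows, every row has at least two cells of the graph. The same holds for columns. So a barrier lies in a $4\times4$ block. It meets every row and column of that block, and so it has four cells. The other twelve cells of the block form a cube. The complement of the graph has maximum degree at most $3$, so this cube is one of its components. There is room for only one component with eight of the fourteen vertices.
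\end{proof}

\begin{lem}\label{lem:two}
Let $B$ be a $2$-graph with a perfect matching, and let $N$ be a matching with four cells. Then $B$ has a perfect matching that does not contain $N$.
\end{lem}
\begin{proof}
Let $M$ be a perfect matching of $B$, and suppose that $N\subseteq M$. Form a digraph on the seven cells of $M$, with an arc from $ic$ to a different cell $i'c'$ whenever $ic'\in B$. All indegrees and outdegrees are positive. So either the digraph is strongly connected, or it has a source component and a different sink component, each with at least two vertices. In both cases at least four vertices lie on directed cycles, and one of them belongs to $N$. Switching $M$ along its cycle gives the required matching.
\end{proof}

We turn to $3$-graphs. Suppose that a $3$-graph $A$ has a barrier in the block $I\times C$. Let $P$ be the set of columns outside $C$, and $Q$ the set of rows outside $I$, so that $|P|=|I|-1$ and $|Q|=|C|-1$. We use the following facts throughout.
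\begin{itemize}\itemsep0em
\item Every column with two neighbors in $I$ belongs to $P$.
\item Every row of $I$ has at least two neighbors in $P$, and at least three if it has no cell of the barrier. The same holds for $C$ and $Q$. So the block has shape $3\times5$, $4\times4$ or $5\times3$.
\item If $|I|=3$, then each row of $I$ is adjacent to both columns of $P$ and to exactly one other column. The barrier then has three cells. The same holds, transposed, if $|C|=3$.
\end{itemize}

A \emph{guard} of $A$ is a matching $X$ that meets every barrier of $A$. By~\eqref{eq:hall}, this means that $A\setminus M$ has a perfect matching for every matching $M$ disjoint from $X$. We call a $3$-graph \emph{exceptional} if it meets some $5\times5$ subboard in a matching. We call it \emph{tame} if it is not exceptional and all its barriers have at least two cells. A tame graph has a perfect matching.

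\begin{lem}\label{lem:guard}
Let $A$ be a $3$-graph with a perfect matching and at least one barrier. Let $s\in\{1,2,3,4\}$ be the least size of a barrier.
\begin{enumerate}[(i)]\itemsep0em
\item If $s\le2$, then each cell of a smallest barrier is a guard on its own.
\item If $s=3$ and $A$ is not exceptional, then $A$ has a guard with at most two cells.
\item In every case, $A$ has a guard with at most three cells.
\end{enumerate}
\end{lem}
\begin{proof}
Throughout, $M$ is a matching disjoint from the proposed guard. We need two small consequences of Hall's theorem. A $2\times2$ board minus a matching has a perfect matching. A $3\times3$ board minus two matchings has a perfect matching, unless these contain the two diagonals of some $2\times2$ subboard, one each.

Suppose that $A$ is exceptional. Then its $5\times5$ subboard contains five disjoint cells of $A$. Their rows are adjacent to both other columns, and their columns are adjacent to both other rows. Any three of the five cells form a guard, since the remaining rows and columns span two disjoint complete $2\times2$ boards. So in Cases 2--4 below we assume that $A$ is not exceptional.

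When a smallest barrier lies in a $4\times4$ block $I\times C$, we write $I=\{i_1,\dots,i_4\}$ and $C=\{c_1,\dots,c_4\}$, where the barrier consists of the cells $e_t=i_tc_t$ with $t\le s$. Let $U_t$ and $W_t$ be the restrictions of $A$ to the $3\times 3$ boards $(I\setminus\{i_t\})\times P$ and $Q\times(C\setminus\{c_t\})$. We say that $U_t$ or $W_t$ \emph{fails} if it has no perfect matching disjoint from $M$. If $e_t\notin M$ and neither $U_t$ nor $W_t$ fails, then $A\setminus M$ has a perfect matching.

\medskip\noindent\textbf{Case 1: $s\le2$.}
The block is $4\times4$. For $t\le s$, each of $U_t$ and $W_t$ misses at most one cell of its board, so neither can fail. Hence $\{e_t\}$ is a guard.

\medskip\noindent\textbf{Case 2: $s=3$, and some barrier does not lie in a $4\times4$ block.}
After transposing if necessary, there are rows $i_1,i_2,i_3$ with $N(i_t)=\{p_1,p_2,c_t\}$, where $c_1,c_2,c_3$ are distinct. Put $e_t=i_tc_t$. Let $J$ be the set of the other four rows, and let $c_4,c_5$ be the other two columns. Each of $c_1,c_2,c_3$ has at least two neighbors in $J$, and each of $c_4,c_5$ has at least three.

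Suppose first that some barrier lies in a block $I'\times C'$ with $C'$ meeting $\{p_1,p_2\}$, say $p_1\in C'$. Let $P'$ be the set of columns outside $C'$. At most one row $i_t$ lies in $I'$, and if it does then $p_2,c_t\in P'$. Also $J\not\subseteq I'$, since otherwise $P'$ would contain all of $c_1,\dots,c_5$. If $|I'\cap J|=3$, then $c_4,c_5\in P'$, and $|P'|=|I'|-1$ leaves no room for a row $i_t$ in $I'$. Up to relabeling, with $J=\{j_1,\dots,j_4\}$, two possibilities remain.
\begin{enumerate}[(a)]
\item $I'=\{j_1,j_2,j_3\}$ and $P'=\{c_4,c_5\}$. Each of $c_1,c_2,c_3$ has exactly one neighbor in $I'$ and is adjacent to $j_4$. So we may assume that $j_tc_t\in A$ for $t\le3$. We claim that $\{e_1,j_2c_2\}$ is a guard. If $j_4c_3\notin M$, use the cells $e_1,j_2c_2,j_4c_3$. Otherwise use $e_3,j_2c_2,j_4c_1$, none of which is in $M$. In both cases the remaining rows and columns span two disjoint complete $2\times2$ boards.

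\item $I'=\{i_3,j_1,j_2\}$ and $P'=\{p_2,c_3\}$. Each of $c_4,c_5$ has a neighbor in $\{j_1,j_2\}$. So we may assume that $N(j_1)=\{p_2,c_3,c_4\}$ and $N(j_2)=\{p_2,c_3,c_5\}$. Then $c_1,c_2,c_4,c_5$ are all adjacent to both $j_3$ and $j_4$. We claim that $\{e_1,j_1c_4\}$ is a guard. For $t\in\{1,2\}$, try to use $e_t$, the cell $j_1c_4$, and perfect matchings of
$$\{j_3,j_4\}\times\{c_{3-t},c_5\}\quad\text{and}\quad\{i_{3-t},i_3,j_2\}\times\{p_1,p_2,c_3\}.$$
In the last board, $A$ misses only $i_{3-t}c_3$ and $j_2p_1$. So the attempt succeeds unless $e_t\in M$ or $i_{3-t}p_1\in M$. If it does not succeed for $t=1$, then $i_2p_1\in M$. Hence neither $e_2$ nor $i_1p_1$ is in $M$, and it succeeds for $t=2$.
\end{enumerate}

We may now assume that every barrier lies in a block $I'\times C'$ with $C'\subseteq\{c_1,\dots,c_5\}$. Consider a barrier containing neither $e_1$ nor $e_2$. If $c_1\in C'$, then $i_1\notin I'$. Adding $i_1$ to $I'$ and removing $c_1$ from $C'$ then gives a barrier contained in the old one. The same applies to $c_2$. We arrive at a barrier whose block has column set $\{c_3,c_4,c_5\}$.

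By symmetry, two of $e_1,e_2,e_3$ therefore form a guard, unless for every $t\le3$ there is a barrier whose block has column set $\{c_t,c_4,c_5\}$. In that event $c_4$ and $c_5$ have exactly two common neighbors $j,j'$. All five columns $c_1,\dots,c_5$ have degree $3$ and are adjacent to $j$ and $j'$. Their third neighbors are $i_1,i_2,i_3$ and the two other rows of $J$. So $A$ is exceptional, contrary to our assumption.

\medskip\noindent\textbf{Case 3: $s=3$, and every barrier lies in a $4\times4$ block.}
We have $N(i_4)=P$. No two of $i_1,i_2,i_3$ miss the same column of $P$, since together with $i_4$ they would give a barrier in a $3\times5$ block. So we can write $P=\{p_1,p_2,p_3\}$ in such a way that $A$ contains all cells of $I\times P$, except possibly $i_1p_1$, $i_2p_2$ and $i_3p_3$.

Let $\{t,t',t''\}=\{1,2,3\}$. If $U_t$ fails, then $M$ contains $i_{t'}p_{t''}$ and $i_{t''}p_{t'}$. In that event $e_{t'},e_{t''}\notin M$, and neither $U_{t'}$ nor $U_{t''}$ fails. The same holds for $W_1,W_2,W_3$.

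Now $\{e_1\}$ is a guard. Indeed, we are done unless $U_1$ or $W_1$ fails, say $U_1$. Then $e_2,e_3\notin M$, neither $U_2$ nor $U_3$ fails, and at most one of $W_2,W_3$ fails.

\medskip\noindent\textbf{Case 4: $s=4$.}
Call $U_t$ or $W_t$ \emph{good} if it contains the disjoint union of a $4$-cycle and a cell. If $U_t$ and $W_t$ are both good, then $e_t$ and these two cells form a guard.

Each row of $I$ misses at most one column of $P$. No three rows miss the same column, since that would give a barrier of size $3$. If some row $i_r$ misses no column, then $U_t$ is good for all $t\ne r$. If two rows miss one column and the other two rows miss another, then every $U_t$ is good. Otherwise two rows miss the same column and the other two rows miss one remaining column each. Deleting either of the latter rows leaves a good graph. The same analysis applies to the graphs $W_t$.

So we are done unless the last pattern occurs on both sides, with complementary pairs of good indices. Writing $P=\{p_1,p_2,p_3\}$ and $Q=\{q_1,q_2,q_3\}$, we may then assume that
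\begin{align*}
N(i_1)&=\{p_1,p_3,c_1\},&N(i_2)&=\{p_2,p_3,c_2\},&N(i_3)&=\{p_1,p_2,c_3\},&N(i_4)&=\{p_1,p_2,c_4\},\\
N(c_1)&=\{q_1,q_2,i_1\},&N(c_2)&=\{q_1,q_2,i_2\},&N(c_3)&=\{q_1,q_3,i_3\},&N(c_4)&=\{q_2,q_3,i_4\}.
\end{align*}
Consider any barrier, with block $I'\times C'$. Here $|I'|=4$, and the set $P'$ of the three columns outside $C'$ contains every column with two neighbors in $I'$.
\begin{itemize}
\item If $I'=I$, then $P'=P$ and we have the original barrier.
\item If $|I'\cap I|=1$, then $Q\subseteq I'$ and so $C\subseteq P'$, which is impossible.
\item Suppose that $I'=(I\setminus\{i_t\})\cup\{q\}$ with $q\in Q$. If $t\ge3$, then $P'$ contains $P$ and at least one column of $C$. If $t\le2$, then $P'$ contains $p_1,p_2$ and two columns of $C$. Both are impossible.
\item Suppose that $I'=\{i_r,i_t\}\cup(Q\setminus\{z\})$ with $r<t$ and $z\in Q$. Then $P'$ contains $c_r$, $c_t$ and all common neighbors of $i_r$ and $i_t$. Hence $(r,t)\ne(3,4)$, and the other two columns of $C$ lie outside $P'$, so both are adjacent to $z$.

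If $(r,t)=(1,2)$, then $z=q_3$ and the barrier contains $q_1c_3$. Otherwise $r\le2<t$ and $P'=\{p_r,c_r,c_t\}$, so the barrier contains $i_rp_3$. In this case $z\ne q_3$, and the barrier also contains $q_3c_{7-t}$. The row $q_3$ has a neighbor in $P$, as its degree is at least $3$. Every such neighbor lies in $P'$ and so equals $p_r$. Thus all barriers of this last kind have the same value of $r$.
\end{itemize}
Consequently $\{e_4,\,q_1c_3,\,i_rp_3\}$ is a guard for some $r\in\{1,2\}$.
\end{proof}

\begin{cor}\label{cor:edge}
Let $A$ be a tame $3$-graph, and let $B$ be a $3$-graph on the same board that has a perfect matching. Then $A$ and $B$ have disjoint perfect matchings.
\end{cor}
\begin{proof}
This follows from~\eqref{eq:hall} if one of the graphs has no barrier. Otherwise let $s_A\ge2$ and $s_B\ge1$ be the least sizes of their barriers.

If $s_A\le s_B$, then Lemma~\ref{lem:guard} gives a guard $X$ of $A$ with $|X|\le s_A-1<s_B$. By~\eqref{eq:hall}, $B\setminus X$ has a perfect matching $M$. Since $X$ is a guard, $A\setminus M$ has a perfect matching too.

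If $s_B<s_A$, then Lemma~\ref{lem:guard} gives a guard of $B$ with at most $s_B$ cells. We argue in the same way, with the roles of $A$ and $B$ exchanged.
\end{proof}

The last lemma lets us steer a vertex towards a tame graph.

\begin{lem}\label{lem:tame}
Let $A$ be a $4$-graph, and let $Y$ be a $3$-graph on the same board that has a perfect matching. Then $Y$ contains a $2$-graph $Y'$ that has a perfect matching, such that $A\setminus M$ is tame for every perfect matching $M$ of $Y'$.
\end{lem}
\begin{proof}
Let $M$ be a matching for which the $3$-graph $A\setminus M$ is not tame. Then there is a subboard $Z$ of one of the following two types, and $M$ satisfies the condition stated with it.
\begin{enumerate}[(1)]
\item $Z$ is $4\times4$, and $A\cap Z$ consists of a perfect matching $N$ of $Z$ and at most one further cell. Here $|M\cap N|\ge3$.
\item $Z$ is $5\times5$, and $A\cap Z$ is $2$-regular. Here $M$ contains a perfect matching of $A\cap Z$.
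\end{enumerate}
Indeed, a barrier of $A\setminus M$ with at most one cell lies in a $4\times4$ block. Every row and column of this block meets $A$, which gives (1). In a $5\times5$ subboard every row and column has at least two cells of $A$, which gives (2) when $A\setminus M$ is exceptional.

We claim that $A$ has at most one subboard of these two types. Let $F$ be the complement of $A$, which has maximum degree at most $3$. In type (1), $F\cap Z$ is a cube with at most one edge removed. At most one edge of $F$ leaves $Z$ from a row, and at most one from a column. In type (2), $F\cap Z$ is cubic, and hence it is a component of $F$.

Suppose that $Z\ne Z'$ are two such subboards. They share a row and a column. If $Z'$ has type (2), then $Z$ is a proper part of it, because $F\cap Z$ is connected. But a $4\times4$ part of a cubic $5\times5$ graph has at most $10$ edges, whereas $F\cap Z$ has at least $11$. So both subboards have type (1).

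Split the vertices of $Z$ according to whether they belong to $Z'$. At most two edges of $F\cap Z$ cross this split. In the cube, an edge cut with at least two vertices on each side has at least four edges. So exactly one vertex of $Z$ lies outside $Z'$. It has at least two neighbors in $Z'$, and these are all rows or all columns. This is a contradiction, which proves the claim.

If $Y$ has a barrier with at most two cells, let $e$ be a cell of a smallest barrier. Otherwise let $e$ be any cell. We choose a matching $X$ with $|X|\le2$ and $e\notin X$ as follows.
\begin{itemize}\itemsep0em
\item If there is no subboard as above, take $X=\varnothing$.
\item In type (1), take two cells of $N\setminus\{e\}$.
\item In type (2), the graph $A\cap Z$ has a cycle of length at least $6$. Let $g_1,\dots,g_5$ be consecutive edges on it. Take one of $\{g_1,g_4\}$ and $\{g_2,g_5\}$ that avoids $e$. Every perfect matching of $A\cap Z$ meets this pair.
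\end{itemize}
Then $A\setminus M$ is tame for every matching $M$ disjoint from $X$. The $2$-graph $Y'=Y\setminus X$ has a perfect matching, either because $\{e\}$ is a guard of $Y$ by Lemma~\ref{lem:guard}(i), or because $Y$ has no barrier with at most two cells.
\end{proof}

\section{Planar graphs}\label{sec:planar}

Theorem~\ref{thm:main} follows from the next statement. Indeed, a planar graph with at least three vertices can be triangulated, and a triangle can be packed one vertex at a time by Lemma~\ref{lem:four}. The same lemma deals with smaller graphs.

\begin{thr}\label{thm:triangle}
Let $G$ be a planar graph with a $7$-fold correspondence-cover, and let $T$ be a triangle of $G$. Then every packing of $T$ extends to a packing of $G$.
\end{thr}

\begin{proof}
Take a counterexample with as few vertices as possible. By adding edges, we may assume that $G$ is a plane triangulation. There is no separating triangle. Otherwise, by minimality, we could first pack a side of it that contains $T$, and then extend the packing of that triangle to the other side.

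So we may draw $G$ with $T$ bounding the outer face. The neighbors of any vertex $w\notin V(T)$, in their cyclic order, form an induced cycle, which we call the \emph{link} of $w$. All packings below extend the given packing of $T$.

If $G$ has an induced $4$-cycle with at least two vertices in its interior, let $K$ be one with the fewest interior vertices. Otherwise let $K=T$. A vertex is \emph{inner} if it lies in the interior of $K$. Inner vertices exist, and they do not belong to $T$.

\begin{claim}\label{clm:identify}
Let $a,b$ be neighbors of an inner vertex $w$, and let $S$ be as in one of the following situations.
\begin{enumerate}[(a)]\itemsep0em
\item $S=\{w\}$, and both paths from $a$ to $b$ in the link of $w$ have at least two internal vertices.
\item $S=\{w,x\}$, where $w$ and $x$ are adjacent inner vertices of degree $5$, and $wxa$ and $wxb$ are the two faces at the edge $wx$.
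\end{enumerate}
Then for every bijection $\beta\colon L(a)\to L(b)$, there is a packing $\cc$ of $G\setminus S$ with $\cc(b)=\beta\,\cc(a)$.
\end{claim}
\begin{proof}
Since links are induced, $a$ and $b$ are not adjacent. For the same reason, a common neighbor of $a$ and $b$ outside $S$ has no neighbor in $S$.

Suppose that $z\notin S$ is such a common neighbor. We may assume that $z$ lies on $K$ or inside it. Indeed, if $z$ lies outside $K$, then $a$ and $b$ are opposite vertices of the $4$-cycle $K$, and we can replace $z$ by a third vertex of $K$. Now $K'=awbz$ is an induced $4$-cycle, and it lies in the closed disk bounded by $K$ because $K$ is induced.

The interior of $K'$ contains the internal vertices of one of the two paths from $a$ to $b$ in the link of $w$. These are at least two vertices, unless we are in (b) and the path is $axb$. In that case the interior contains $x$ and its two neighbors other than $a,b,w$. So $K'$ has at least two interior vertices. It has fewer than $K$, since $w$ is not among them. This contradicts the choice of $K$.

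Hence identifying $a$ with $b$ in $G\setminus S$ creates no loops or parallel edges. The resulting graph is a minor of $G$, so it is planar. Identify $L(a)$ with $L(b)$ through $\beta$, and keep all matchings. At most one of $a,b$ lies on $T$, so $T$ and its packing survive. By minimality the smaller graph has a packing, and this gives $\cc$.
\end{proof}

We now exclude four configurations. In each of them we obtain a packing of $G$, which is a contradiction.

\begin{claim}\label{clm:four}
Every inner vertex has degree at least $4$. No inner vertex of degree $4$ has an inner neighbor of degree at most $6$.
\end{claim}
\begin{proof}
Let $v$ be an inner vertex, and pack $G\setminus\{v\}$. If $\deg(v)\le3$, then Lemma~\ref{lem:four} extends the packing to $v$.

Suppose that $\deg(v)=4$ and that $x$ is an inner neighbor of degree at most $6$. Unpack $x$. Then $A_v$ is a $4$-graph, and $A_x$ is a $2$-graph with a perfect matching. By Lemmas~\ref{lem:four} and~\ref{lem:two}, we can repack $x$ so that $\cc(x)$ contains no barrier of $A_v$. By~\eqref{eq:hall}, we can then pack $v$.
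\end{proof}

\begin{claim}\label{clm:five}
No two inner vertices of degree $5$ are adjacent.
\end{claim}
\begin{proof}
Suppose that $w,x,a,b$ are as in Claim~\ref{clm:identify}(b). Consider the permutation
$$g=\sigma_{xa}\,\sigma_{bx}\,\sigma_{wb}\,\sigma_{aw}$$
of $L(a)$. Call a permutation \emph{bad} if it has an invariant set of size $4$ containing no fixed point.

There is a permutation $\tau$ of $L(a)$ that moves at most three points, such that $g\tau$ is not bad. If $g$ is not bad, take the identity. Otherwise let $\tau$ be a cycle through one point from each of the three longest cycles of $g$, counting fixed points as cycles. If $g$ has only two cycles, use both. In $g\tau$ these cycles are merged into one cycle of length at least $5$, so $g\tau$ has no invariant set of size $4$.

Apply Claim~\ref{clm:identify} with $\beta=\sigma_{wb}\sigma_{aw}\tau$. The vertices $a$ and $b$ forbid
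$$\sigma_{aw}\,\cc(a)\ \text{ and }\ \sigma_{aw}\,\tau\,\cc(a)\ \text{ at }w,\qquad\quad
\sigma_{ax}\,\cc(a)\ \text{ and }\ \sigma_{ax}\,g\tau\,\cc(a)\ \text{ at }x.$$
Each of $w$ and $x$ has four packed neighbors, so $A_w$ and $A_x$ are $3$-graphs.

The graph $A_x$ has a perfect matching. Otherwise the four forbidden matchings would cover a $4\times4$ block, each of them contributing four cells. Then the matchings forbidden by $a$ and $b$ would send the same four rows to the same four columns, and they would differ in each of these rows. This would make $g\tau$ bad.

The graph $A_w$ is tame. To see this, note that $a$ and $b$ forbid different cells at $w$ in at most three rows. So at most three rows have degree $3$ in $A_w$, and $A_w$ is not exceptional. Suppose that some $4\times4$ block contains at most one cell of $A_w$. Three of its rows then have four forbidden cells in the block, and these are the rows in which $a$ and $b$ differ. In the fourth row $i$, the vertices $a$ and $b$ forbid the same cell $ic$. So row $i$ and column $c$ each have at most three forbidden cells. It follows that the unique cell of $A_w$ in the block lies in row $i$, and that all forbidden cells of row $i$ lie in the block. In particular, $c$ is a column of the block. So the unique cell lies in column $c$ as well. But $ic$ is forbidden, a contradiction.

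By Corollary~\ref{cor:edge}, we can pack both $w$ and $x$.
\end{proof}

\begin{claim}\label{clm:566}
No face consists of three inner vertices of degrees $5$, $6$ and $6$.
\end{claim}
\begin{proof}
Suppose that $vwy$ is such a face, with $\deg(v)=5$. Write the link of $w$ as $y,v,a,u,u',b$. Apply Claim~\ref{clm:identify}(a) with $\beta=\sigma_{wb}\sigma_{aw}$, and then unpack $v$ and $y$.

The vertices $a$ and $b$ forbid the same matching at $w$, so $A_w$ is a $4$-graph. The vertex $v$ has three packed neighbors, so $A_v$ is a $4$-graph too. Finally, $A_y$ is a $3$-graph, and it has a perfect matching because $y$ was packed before.

Apply Lemma~\ref{lem:tame} to $A_v$ and $A_y$, obtaining a $2$-graph $Y'\subseteq A_y$. By Lemmas~\ref{lem:four} and~\ref{lem:two}, we can pack $y$ with a perfect matching of $Y'$ that contains no barrier of $A_w$. After this step the graph at $v$ is a tame $3$-graph, and the graph at $w$ is a $3$-graph with a perfect matching. By Corollary~\ref{cor:edge}, we can pack $v$ and $w$.
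\end{proof}

Call an inner vertex \emph{small} if its degree is $4$ or $5$. By Claims~\ref{clm:four} and~\ref{clm:five}, small vertices are pairwise nonadjacent.

\begin{claim}\label{clm:seven}
If an inner vertex of degree $7$ has three small neighbors, then all three have degree $5$.
\end{claim}
\begin{proof}
Let $w$ be the vertex. We can write its link as $u_1,\dots,u_7$, where $u_1,u_3,u_5$ are small. Suppose that these three vertices are $v_1,v_2,v_3$ in some order, with $\deg(v_3)=4$. Apply Claim~\ref{clm:identify}(a) with $a=u_2$, $b=u_6$ and $\beta=\sigma_{wb}\sigma_{aw}$, and then unpack $v_1,v_2,v_3$. Now $A_w$ and $A_{v_3}$ are $4$-graphs, while $A_{v_1}$ and $A_{v_2}$ are $3$-graphs with perfect matchings.

By Lemma~\ref{lem:tame}, we can pack $v_1$ so that the graph at $w$ becomes a tame $3$-graph. By Corollary~\ref{cor:edge}, we can next pack $v_2$ so that the graph at $w$, now a $2$-graph, still has a perfect matching. By Lemmas~\ref{lem:four} and~\ref{lem:two}, we can pack $w$ so that $\cc(w)$ contains no barrier of $A_{v_3}$. Finally we pack $v_3$.
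\end{proof}

We finish by discharging. Let $\ell\in\{3,4\}$ be the length of $K$, let $n$ be the number of inner vertices, and let $m$ be the number of edges between $K$ and inner vertices. By Euler's formula, the closed disk bounded by $K$ contains $3n+2\ell-3$ edges. Since $K$ is induced, this gives
$$\sum_{v\text{ inner}}(\deg(v)-6)=2\ell-6-m.$$

Give every inner vertex $v$ the charge $\deg(v)-6$. Call a vertex \emph{big} if it lies on $K$, or if it is inner and has degree at least $7$. Every big vertex sends $\frac12$ to each small neighbor of degree $4$, and $\frac13$ to each small neighbor of degree $5$. We check that every inner vertex ends with nonnegative charge.
\begin{itemize}\itemsep0em
\item A vertex of degree $4$ has four big neighbors by Claim~\ref{clm:four}, so it receives $2$.
\item A vertex of degree $5$ has no small neighbor. By Claim~\ref{clm:566}, of any two consecutive neighbors at least one is big. So it has at least three big neighbors and receives at least $1$.
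\item A vertex of degree $6$ neither sends nor receives charge.
\item A vertex of degree $7$ has at most three small neighbors. By Claim~\ref{clm:seven}, it sends at most $1$.
\item A vertex of degree $d\ge8$ has at most $d/2$ small neighbors, so it sends at most $d/4\le d-6$.
\end{itemize}
The vertices of $K$ send at most $m/2$ in total. Hence $2\ell-6-m+m/2\ge0$, that is, $m\le4\ell-12$.

For $\ell=3$ this is impossible, because inner vertices exist. For $\ell=4$, every vertex of $K$ has an inner neighbor, because $K$ is induced. So each has exactly one. Consecutive vertices of $K$ share an inner neighbor, and thus a single inner vertex is adjacent to all four. A second inner vertex then lies inside a separating triangle. This final contradiction completes the proof.
\end{proof}

\section{$K_5$-minor-free graphs}\label{sec:minor}

We deduce Theorem~\ref{thm:minor} by the gluing argument used in~\cite{CCK}. Wagner's theorem~\cite{Wagner} states that every edge-maximal $K_5$-minor-free graph with at least four vertices can be built from plane triangulations and copies of the cubic Wagner graph $V_8$, by pasting along edges and triangles.

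\begin{proof}[Proof of Theorem~\ref{thm:minor}]
We may assume that $G$ is edge-maximal and has at least four vertices. Order its pieces so that each one meets the union of the earlier pieces in an edge or a triangle, and pack them in this order. A copy of $V_8$ is cubic, so by Lemma~\ref{lem:four} any partial packing of it extends one vertex at a time. In a triangulation, the packed set is empty, an edge or a triangle. We enlarge it to a triangle by Lemma~\ref{lem:four}, and then apply Theorem~\ref{thm:triangle}.
\end{proof}

\section{A planar graph with correspondence packing number $6$}\label{sec:example}

The construction combines a parity invariant with the Latin square obstruction that is used for complete bipartite graphs in~\cite{CCDK,CCK}.

\begin{prop}
There is a planar graph $G$ with $\chi_c^\star(G)=6$.
\end{prop}
\begin{proof}
Start with two vertices $u$ and $v$. For each permutation $\pi$ of $[5]$, add a path $z_1\dots z_7$ and join all its vertices to $u$ and $v$. Inside each triangle $uz_jz_{j+1}$ and each triangle $vz_jz_{j+1}$, add a vertex adjacent to the three corners. The resulting graph $G$ is planar and $3$-degenerate. A $d$-degenerate graph has $\chi_c^\star\le 2d$~\cite{CCDK}, so it remains to give a $5$-fold cover without a packing.

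All lists are $[5]$. By reordering the five colorings, we may assume that $\cc(u)$ is the identity. We choose the matchings in the part belonging to $\pi$ so that this part cannot be packed when $\cc(v)=\pi$.

Use identity matchings along the path. Let $u$ forbid $(2,3,1,4,5)$ at every $z_j$, and let $v$ forbid $(3,1,2,5,4)$. At $z_j$, the colors $4$ and $5$ must then be used by two of the first three colorings. The remaining coloring $t_j\in\{1,2,3\}$ must use color $t_j$. Put $\epsilon_j=0$ if coloring $t_j+1$ uses color $4$, and $\epsilon_j=1$ otherwise, reading indices in $\{1,2,3\}$ modulo $3$. The pair $(t_j,\epsilon_j)$ determines the first three entries of $\cc(z_j)$.

We have $t_j\ne t_{j+1}$. The third index in $\{1,2,3\}$ follows one of $t_j,t_{j+1}$ and precedes the other. The coloring with this index uses $4$ at one of $z_j,z_{j+1}$ and $5$ at the other. This forces $\epsilon_j=\epsilon_{j+1}$, so all $\epsilon_j$ have a common value $\epsilon$.

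Each of the two vertices added at the edge $z_jz_{j+1}$ can exclude one value of $(\epsilon,t_j,t_{j+1})$. Indeed, choose its matchings so that, for this value, its three neighbors forbid $(1,2,3)$, $(2,3,1)$ and $(3,1,2)$ in the first three colorings. These three colorings are then left with only two colors.

For $\epsilon=0$, exclude
$$(t_1,t_2)\in\{(2,1),(3,1)\},\qquad (t_2,t_3)\in\{(2,3),(3,2)\},\qquad (t_3,t_4)\in\{(1,2),(1,3)\}.$$
This forces $t_2\ne1$, then $t_3=1$, and it leaves no value for $t_4$. Exclude $\epsilon=1$ in the same way on $z_4z_5z_6z_7$. So the cover has no packing.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

The maximum of $\chi_c^\star$ over planar graphs is now $6$ or $7$, and the maximum of $\chi_\ell^\star$ is $5$, $6$ or $7$. We have not been able to prove the bound $6$ conjectured in~\cite{CCK}. Our reductions rely on Lemma~\ref{lem:two}, by which a vertex with five packed neighbors retains some freedom. With six colors, such a vertex may have only one valid choice. We ask:
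\begin{itemize}\itemsep0em
\item Does Theorem~\ref{thm:triangle} hold for $6$-fold covers? By the argument of Section~\ref{sec:minor}, this would prove the conjecture of~\cite{CCK}.
\item Is there a planar graph with $\chi_\ell^\star\ge6$? This is Problem~2.6 in~\cite{Workshop}. The cover in Section~\ref{sec:example} was not designed to come from lists.
\end{itemize}

The bound $8$ is known for all graphs with maximum average degree less than $6$~\cite{CCZ23}, and hence for all unions of three forests. Our proof uses the embedding, in particular to justify the identifications. Whether $7$ suffices for these classes, as asked in~\cite{CCZ23,CCZ26}, remains open. The lemmas of Section~\ref{sec:tech} do not involve planarity and may be of use there.

\end{document}
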